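\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathrm{F}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\uL}{\underline{\Lambda}}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\avg}{avg}

\begin{document}
\title{Optimal Estimation of Linear Forms of Tensor Singular Vectors}
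\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We observe a third order tensor in Gaussian noise of level $\sigma$ and estimate a linear form of the $k$-th singular vector of its unfolding. For $d\times d\times d$ tensors, Xia and Zhou showed that the rescaled higher order singular value decomposition (HOSVD) has error of order $(\sigma\lambda_1+\sigma^2d)/g$, where $g$ is the gap between squared singular values. We construct an estimator with error of order $\sigma\lambda_k/g$, a gain of $d^{1/4}$ at the tensor PCA threshold, and give an expansion whose leading term attains the Cram\'er--Rao bound. For Tucker ranks at most $r$, the singular values need only be separated by order $\sigma\sqrt r$. The condition number and the coherence are unrestricted. The estimator runs in polynomial time if the nonzero singular values exceed $C\sigma(d^{3/4}+r)$. With exhaustive search, $C\sigma\sqrt{(d+r^2)\log 2r}$ suffices. The latter threshold is necessary up to the factor $\sqrt{\log 2r}$, and a low-degree lower bound matches the former.
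\end{abstract}

\section{Introduction}

The singular vectors of the unfoldings of a tensor play the role of principal components for multiway data. Their entries and signs are used to cluster objects and to locate signals, so one wants to estimate them entry by entry. We study this problem in the model
\begin{equation}\label{eq:model}
Y=A+Z\in\RR^{d_1\times d_2\times d_3},
\end{equation}
where $Z$ has i.i.d.\ $\calN(0,\sigma^2)$ entries. Let $\lambda_k$ and $u_k$ be the $k$-th singular value and left singular vector of the mode-1 unfolding of $A$, and let $g$ be the eigengap at $\lambda_k^2$. The target is $\langle u_k,x\rangle$ for a fixed vector $x$.

Building on \citet{KX}, \citet[Theorem 1]{XZ} analyzed the HOSVD vector $\hat u_k^{\rm svd}$. Put $g_0=\sigma\lambda_1\sqrt{d_1}+\sigma^2\sqrt{d_1d_2d_3}$. They proved that if $g\ge Cg_0$ and $d_2d_3\le e^{d_1/2}$, then for $\log 8\le t\le d_1$, with probability at least $1-e^{-t}$,
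\begin{equation}\label{eq:XZ}
\big|\langle \hat u_k^{\rm svd}-\sqrt{1+b_k}\,u_k,x\rangle\big|
\le C\Big(\sqrt t\,\frac{\sigma\lambda_1+\sigma^2\sqrt{d_2d_3}}{g}+\frac{\sigma^2d_1g_0}{g^2}\Big)\|x\|.
\end{equation}
The bias $b_k$ is unknown, and they estimate it from a second copy of $Y$. If all dimensions equal $d$ and $\lambda_1$ is at the computational threshold $\sigma d^{3/4}$ \citep{ZX}, the term $\sigma^2\sqrt{d_2d_3}$ exceeds $\sigma\lambda_1$ by a factor $d^{1/4}$.

Later work has gone in two directions. For matrices, the gap condition has been relaxed considerably. \citet{LCPC} allow gaps of order $\sigma\sqrt r\log n$ in a symmetric $n\times n$ matrix of rank $r$. \citet{Ag} proves asymptotic normality for gaps much larger than $\sigma r^{3/2}\log n$, and \citet{Wang} treats rectangular matrices. These results need a signal above the operator norm of the noise, which is of order $\sigma d$ for a $d\times d^2$ unfolding. Results designed for unbalanced matrices \citep{CLCPC,ZC} allow weaker signals but keep the term that is quadratic in the noise.

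For tensors, power iterations remove the quadratic term when the signal has rank one or is orthogonally decomposable \citep{HHYC,XZZ}. For general Tucker tensors, \citet{AZ} obtain a linear expansion of the estimated singular \emph{subspace} when $r\lesssim\sqrt d$ and the signal exceeds $\sigma d^{3/4}\sqrt{\log d}$, with bounds that depend on the condition number and the coherence. Their expansion holds up to an unknown rotation, so it does not determine $u_k$. \citet{MX} and \citet{XCH} treat linear functionals of $A$. The vector $u_k$ is nonlinear in $A$. If one plugs in a rate optimal $\hat A$, the natural bound on the second order term is $\|\hat A-A\|_\F^2/g\gtrsim\sigma^2d/g$, which is no better than \eqref{eq:XZ}.

We determine when the term $\sigma^2d/g$ can be removed. Let $\uL$ be the smallest nonzero singular value of the three unfoldings and $r$ the largest Tucker rank. Suppose that $\uL\ge C\sigma(d^{3/4}+r)$, that $1\le t\le d$, and that $\lambda_k$ is at distance at least $C\sigma\sqrt{r+t}$ from its neighbours. Then a polynomial time estimator $\tilde u_k$, computed from one copy of $Y$, satisfies
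\begin{equation}\label{eq:intro}
|\langle\tilde u_k-u_k,x\rangle|\le C\sqrt t\,\frac{\sigma\lambda_k}{g}\,\|x\|
\end{equation}
with probability at least $1-Ce^{-t}$. Compared with \eqref{eq:XZ}, the bias and both dimension dependent terms are gone, and $\lambda_k$ replaces $\lambda_1$. At the threshold, the separation required between singular values drops from $\sigma d^{3/4}$ to $\sigma\sqrt r$.

A new estimator is needed, because we show that no function of the Gram matrix of the unfolding can remove the term $\sigma^2d/g$. A condition on $\uL$ is also needed. For the leading vector of a tensor of bounded rank, with $\lambda_1\asymp\lambda$ and under the hypotheses of \eqref{eq:XZ}, our results give the following picture.
\begin{center}
\begin{tabular}{lll}
lower bound $\Lambda$ on $\uL$ & minimax error & computation\\ \hline
$\Lambda\le c\sigma\sqrt d$ & $(\sigma\lambda+\sigma^2d)/g$ & polynomial time\\
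$C\sigma\sqrt d\le\Lambda\ll\sigma d^{3/4}$ & $\sigma\lambda/g$ & low-degree barrier at $\sigma^2d/g$\\
$\Lambda\ge C\sigma d^{3/4}$ & $\sigma\lambda/g$ & polynomial time
\end{tabular}
\end{center}

The estimator combines two known devices. The first is to add imaginary noise, which removes the bias of holomorphic functions of the data \citep{Ste}. Related uses of asymmetry for eigenvectors appear in \citet{CCF} and \citet{CWC}. The second is the multilinear Nystr\"om approximation \citep{CC,BR}, which is holomorphic, unlike a truncated SVD. For the analysis we let the noise grow as a complex Brownian motion. Resolvents and eigenvectors then become martingales, and the norms of the resolvent bound its own quadratic variation.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:main} presents the estimator with the upper and lower bounds, and Section~\ref{sec:app} gives an application. The theorems are proved in Section~\ref{sec:proofs} and three lemmas in the Appendix.

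\section{Preliminaries on Tensors and Eigengaps}\label{sec:prelim}

\subsection{Notations}

The letters $C,c$ denote positive absolute constants, and $a\lesssim b$ means $a\le Cb$. We write $\|\cdot\|$ for the Euclidean and operator norms and $\|\cdot\|_\F$ for the Frobenius norm. For complex arrays these are the usual Hermitian norms, but \emph{the transpose $\top$ and the pairing $\langle\cdot,\cdot\rangle$ involve no conjugation}. The orthogonal projector onto a real subspace $X$, or onto the column space of a real matrix $X$, is $P_X$.

The mode-$j$ unfolding of a tensor $T$ is $T_{(j)}=\calM_j(T)$. Given matrices $X_1,X_2,X_3$, let $X_{-j}$ be the Kronecker product of the two with index different from $j$, so that
$$
\calM_j(T\times_1X_1\times_2X_2\times_3X_3)=X_jT_{(j)}X_{-j}^\top .
$$
The same convention applies to numbers, for example $d_{-1}=d_2d_3$.

\subsection{HOSVD and Eigengaps}

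Let $A_{(j)}=U_jD_jH_j^\top$ be a thin SVD, with rank $r_j$ and smallest nonzero singular value $\Lambda_j$. The columns of $H_j$ lie in the column space of $U_{-j}$. Put $d=\max_jd_j$, $r=\max_jr_j$ and $\uL=\min_j\Lambda_j$.

Write $M=A_{(1)}$ and $G=MM^\top=\sum_{j=1}^{d_1}\lambda_j^2u_ju_j^\top$. Here $\lambda_1\ge\dots\ge\lambda_{d_1}\ge0$, and the $u_j$ form an orthonormal basis of $\RR^{d_1}$. Set $\lambda_0=\infty$ and $\lambda_{d_1+1}=0$. We fix $k$ such that the gaps
$$
g=\min(\lambda_{k-1}^2-\lambda_k^2,\ \lambda_k^2-\lambda_{k+1}^2),\qquad
\Delta=\min(\lambda_{k-1}-\lambda_k,\ \lambda_k-\lambda_{k+1})
$$
are positive. Note that $\lambda_k\Delta\le g\le\lambda_k^2$.

Let $S=\sum_{j\ne k}(\lambda_j^2-\lambda_k^2)^{-1}u_ju_j^\top$. The gradient of $M\mapsto\langle u_k,x\rangle$ is
$$
\Psi_x=-Sx\,u_k^\top M-u_k\,x^\top SM,\qquad\text{with}\qquad
v_0(x)^2:=\sigma^2\|\Psi_x\|_\F^2=\sigma^2\sum_{j\ne k}\frac{\lambda_j^2+\lambda_k^2}{(\lambda_j^2-\lambda_k^2)^2}\langle u_j,x\rangle^2 .
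$$
The rows of $\Psi_x$ lie in the row space of $M$. A small step along $\Psi_x$ therefore preserves the Tucker ranks and the column spaces of $U_2,U_3$. Hence $v_0(x)^2$ is the Cram\'er--Rao bound, even if these ranks and spaces are known.

\section{Main Results}\label{sec:main}

\subsection{Imaginary Noise and the Nystr\"om Map}

The estimator takes as input $\sigma$, a set $J\subset\{1,2,3\}$ of modes to be compressed, the ranks $r_j$ for $j\in J$, and a fraction $\eta\in(0,1/2]$.

\begin{enumerate}
\item \emph{Splitting.} Let $(\alpha_0,\alpha_1,\alpha_2)=(1-\eta,\eta/2,\eta/2)$. Draw independent tensors $X^{(l)}$ with i.i.d.\ $\calN(0,\sigma^2/\alpha_l)$ entries, and set $Y^{(l)}=Y+X^{(l)}-\sum_h\alpha_hX^{(h)}$. A covariance computation shows that $Y^{(l)}=A+Z^{(l)}$, where the $Z^{(l)}$ are independent and distributed as the $X^{(l)}$. This is standard Gaussian data splitting; see \citet{LDWR}.

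\item \emph{Pilots.} For $j\in J$, let $Q_j$ consist of the top $r_j$ left singular vectors of $Y^{(1)}_{(j)}$. We call this the \emph{spectral pilot}. For $j\notin J$, let $Q_j=I_{d_j}$. For $j\in J$, let $L_j\in\RR^{d_{-j}\times r_j}$ be an orthonormal basis of the column space of $P_{Q_{-j}}(Y^{(2)}_{(j)})^\top Q_j$.

\item \emph{Imaginary noise.} Put $T=Y^{(0)}+\ii Z'$, where $Z'$ is an independent copy of $Z^{(0)}$.

\item \emph{Compression.} Let $\Pi_j=I$ for $j\notin J$, and define
$$
\Pi_j=T_{(j)}L_j\big(Q_j^\top T_{(j)}L_j\big)^{-1}Q_j^\top\quad(j\in J),\qquad
\calR(T)=T\times_1\Pi_1\times_2\Pi_2\times_3\Pi_3 .
$$

\item \emph{Eigenvector.} Let $\hat M=\calR(T)_{(1)}$. Order the eigenvalues of the complex symmetric matrix $\hat G=\hat M\hat M^\top$ by decreasing real part. Take an eigenvector $\hat u$ for the $k$-th one with $\hat u^\top\hat u=1$, and output $\tilde u_k=\Re\hat u$.
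\end{enumerate}

If a step is undefined, the output is $0$. In all statements the sign is chosen so that $\langle\tilde u_k,u_k\rangle\ge0$. When $J=\emptyset$ we skip the first two steps and set $\eta=0$ and $Y^{(0)}=Y$. When $J=\{1,2,3\}$, the $Q_j$ may instead be the \emph{search pilot} of Appendix~\ref{app:pilot}, which tolerates weaker signals but uses exhaustive search.

\subsection{Estimation of Linear Forms of Singular Vectors}

Let $p_j=r_j$ for $j\in J$ and $p_j=d_j$ otherwise. Define
$$
\omega^2=\lambda_k^2+\sigma^2p_2p_3,\qquad \rho=\frac{\sigma\omega}{g},\qquad
v(x)^2=\sigma^2\sum_{j\ne k}\frac{\lambda_j^2+\omega^2}{(\lambda_j^2-\lambda_k^2)^2}\langle u_j,x\rangle^2 .
$$
Since $g\le\omega^2$, we have $v(x)\le\sqrt3\,\rho\|x\|$. The size of the noise relative to the gaps is measured by
$$
\eps_t=\sigma\Big(\sum_{j\ne k}\frac{\omega^2}{(\lambda_j^2-\lambda_k^2)^2}+\frac{d_1}{\omega^2}\Big)^{1/2}+\sqrt t\,\rho .
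$$
The error of the pilots is measured by $\delta_t$, which is $0$ if $J=\emptyset$ and otherwise is
$$
\delta_t=\begin{cases}
\displaystyle\max_{j\in J}\Big\{\frac{\sigma\sqrt{d_j+p_{-j}+t}}{\sqrt\eta\,\Lambda_j}+\frac{\sigma^2\sqrt{d_{-j}(d_j+t)}}{\eta\Lambda_j^2}\Big\}&\text{(spectral pilot)},\\[3mm]
\displaystyle\frac{\sigma\sqrt{(d+r^2+t)\log 2r}}{\sqrt\eta\,\uL}&\text{(search pilot)}.
\end{cases}
$$

\begin{theorem}\label{thm:main}
There are absolute constants $c,C>0$ with the following property. Let $t\ge1$ and suppose that $\eps_t+\delta_t\le c$. Then for every $x\in\RR^{d_1}$, with probability at least $1-Ce^{-t}$,
\begin{equation}\label{eq:main}
|\langle\tilde u_k-u_k,x\rangle|
\le C\sqrt t\,\big(v(x)+\eps_t\rho|\langle u_k,x\rangle|\big)
\le 3C\sqrt t\;\frac{\sigma\lambda_k+\sigma^2\sqrt{p_2p_3}}{g}\,\|x\|
\end{equation}
and
\begin{equation}\label{eq:expansion}
\big|\langle\tilde u_k-u_k,x\rangle-\langle\Psi_x,Z^{(0)}_{(1)}\rangle\big|
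\le C\sqrt t\,\Big[\Big(\eps_t+\delta_t+\frac{\sigma\sqrt{p_2p_3}}{\omega}\Big)v(x)+\eps_t\rho|\langle u_k,x\rangle|\Big].
\end{equation}
\end{theorem}

\begin{remark}
For $t\le d_1$ we have $\eps_t\le3\sqrt{d_1}\rho\le3g_0/g$. Thus the case $J=\emptyset$ applies under the gap condition of \citet{XZ} alone. It gives \eqref{eq:XZ} with $\lambda_k$ in place of $\lambda_1$, and without the bias, the second term or the restriction on the dimensions. The choice $J=\{2,3\}$ replaces $d_2d_3$ by $r_2r_3$ and needs no lower bound on $\Lambda_1$. Compressing all three modes gives \eqref{eq:intro}, as follows.
\end{remark}

\begin{corollary}\label{cor:rate}
Let $J=\{1,2,3\}$, $\eta=1/2$ and $1\le t\le d$. Suppose that $\Delta\ge C\sigma\sqrt{r_1+t}$ and
\begin{equation}\label{eq:snr}
\uL\ge C\sigma(d^{3/4}+r)\ \ \text{(spectral pilot)}\quad\text{or}\quad
\uL\ge C\sigma\sqrt{(d+r^2)\log2r}\ \ \text{(search pilot)}.
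\end{equation}
Then with probability at least $1-Ce^{-t}$, the bound \eqref{eq:intro} holds, and
$$
|\langle\tilde u_k-u_k,x\rangle|\lesssim\sigma\sqrt t\,\Big(\frac{\|x\|}{\lambda_k}+\frac{\|U_1^\top x\|}{\Delta}\Big).
$$
If the hypotheses hold for $t=2\log d$, then with probability at least $1-C/d$,
\begin{equation}\label{eq:sup}
\|\tilde u_k-u_k\|_{\infty}\lesssim\sigma\sqrt{\log d}\,\Big(\frac1{\lambda_k}+\frac{\max_i\|U_1^\top e_i\|}{\Delta}\Big).
\end{equation}
\end{corollary}

\begin{proof}
Condition \eqref{eq:snr} makes $\delta_t$ small and gives $\omega\le\sqrt2\lambda_k$. We have $|\lambda_j^2-\lambda_k^2|\ge\lambda_k\Delta$ for $j\ne k$, and $\lambda_j=0$ for $j>r_1$. Hence $\rho\lesssim\sigma/\Delta$,
$$
\eps_t\lesssim\frac{\sigma\sqrt{r_1+t}}\Delta+\frac{\sigma\sqrt d}{\lambda_k}\qquad\text{and}\qquad
v(x)\lesssim\frac{\sigma\|x\|}{\lambda_k}+\rho\|U_1^\top x\| .
$$
Apply Theorem~\ref{thm:main}, with a union bound over $x=e_i$ for \eqref{eq:sup}.
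\end{proof}

\begin{corollary}
Let $J=\{1,2,3\}$. Along any sequence of problems with $\eta,\eps_1,\delta_1\to0$, $v_0(x)>0$ and $\eps_1\rho|\langle u_k,x\rangle|=o(v_0(x))$, the ratio $\langle\tilde u_k-u_k,x\rangle/v_0(x)$ converges in law to $\calN(0,1)$.
\end{corollary}

\begin{proof}
The linear term in \eqref{eq:expansion} is centered Gaussian with variance $v_0(x)^2/(1-\eta)$. Also $\sigma\sqrt{p_2p_3}/\lambda_k\lesssim\delta_1$, so $v(x)/v_0(x)\to1$. Since $\eps_t+\delta_t\le\sqrt t(\eps_1+\delta_1)$, the remainder is $o_p(v_0(x))$.
\end{proof}

\begin{remark}[Unknown noise level]
With the spectral pilot, $\sigma$ is used only to draw at most $4N$ auxiliary Gaussian variables, where $N=d_1d_2d_3$. Suppose they are drawn using an estimate with $|\hat\sigma^2/\sigma^2-1|\le h\le1/2$. Given the data, their likelihood ratio to the intended law has second moment at most $(1-h^2)^{-2N}\le e^{4Nh^2}$. By Cauchy--Schwarz, Theorem~\ref{thm:main} then holds with $2t+4Nh^2$ in place of $t$ in its hypothesis and bounds. If two copies of $Y$ are available, as in the bias correction of \citet{XZ}, their difference gives $Nh^2\lesssim t$ with probability $1-2e^{-t}$ for $t\le cN$. Only constants are lost.
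\end{remark}

\subsection{Statistical and Computational Lower Bounds}

In this subsection $k=1$ and $d_1=d_2=d_3=d$. Fix numbers $4\le r\le d$, $0<\Lambda\le\lambda/4$ and $0<g\le\lambda^2/4$. Let $\calA$ be the class of tensors with Tucker ranks at most $r$ and
$$
\uL\ge\Lambda,\qquad\lambda\le\lambda_1\le2\lambda,\qquad\lambda_1^2-\lambda_2^2\ge g .
$$
We estimate $|\langle u_1,x\rangle|$, so that the sign of $u_1$ plays no role.

\begin{theorem}\label{thm:lower}
Let $x$ be any unit vector.
\begin{enumerate}
\item[(i)] Put $n=d$ if $\Lambda\le\sigma\sqrt d/5$ and $n=r$ otherwise. If $g\ge\sigma\lambda+\sigma^2n$, then every estimator $\hat\vartheta$, even one given $\sigma$ and the ranks, satisfies
$$
\sup_{A\in\calA}\PP\Big(\big|\hat\vartheta-|\langle u_1,x\rangle|\big|\ge c\,\frac{\sigma\lambda+\sigma^2n}{g}\Big)\ge\frac13 .
$$
\item[(ii)] For estimators that are functions of $Y_{(1)}Y_{(1)}^\top$, statement (i) holds with $n=d$ for every $\Lambda$.
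\item[(iii)] Let $D\ge1$, $g\ge\sigma^2d$ and $\Lambda\le c\sigma d^{3/4}D^{-1/4}$. There are $A_0\in\calA$ and priors $\pi_\pm$ on $\calA$ such that $|\langle u_1,x\rangle|$ is constant under each prior and the two values differ by at least $c\sigma^2d/g$, while every polynomial $f$ of degree at most $D$ satisfies
$$
|\EE_{\pi_+}f(Y)-\EE_{\pi_-}f(Y)|\le\big(\operatorname{Var}_{A_0}f(Y)\big)^{1/2}.
$$
\end{enumerate}
\end{theorem}

\begin{remark}
Theorems~\ref{thm:main} and~\ref{thm:lower} give the table in the introduction. For general ranks, (i) shows that the rate $\sigma\lambda/g$ cannot be improved, and that it can hold for all $\lambda\ge4\Lambda$ only if $\Lambda\gtrsim\sigma(\sqrt d+r)$. Part (iii) is the usual low-degree evidence for the exponent $3/4$ in \eqref{eq:snr}. It does not prove hardness for all polynomial time algorithms. We leave open whether the factor $\sqrt{\log2r}$ in \eqref{eq:snr} can be removed, and the exact rate for ranks $r\gg\Lambda/\sigma$.
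\end{remark}

\section{Application to Sub-tensor Localization}\label{sec:app}

Let $A=\sum_{l=1}^r\beta_l\mathbf 1_{C_1^l}\otimes\mathbf 1_{C_2^l}\otimes\mathbf 1_{C_3^l}$ with $\beta_l>0$. Assume that in each mode the $r$ index sets are disjoint, and that $|C_1^l|=K$ for all $l$. The singular values of each unfolding are $\lambda_l=\beta_l(K|C_2^l||C_3^l|)^{1/2}$, labelled in decreasing order, and $u_l=K^{-1/2}\mathbf 1_{C_1^l}$.

Suppose that $\lambda_r\ge C\sigma(d^{3/4}+r)$ and $\Delta\ge C\sigma\sqrt{r+\log d}$ for a large constant $C$. Since $K\log d\le d^{3/2}$, the bound \eqref{eq:sup} gives $\|\tilde u_k-u_k\|_\infty<1/(2\sqrt K)$. So with probability at least $1-C/d$, the $K$ largest entries of $|\tilde u_k|$ identify $C_1^k$ exactly. By comparison, the gap condition of \eqref{eq:XZ} always requires $\Delta\gtrsim\sigma\sqrt d$.

\section{Proofs}\label{sec:proofs}

By scaling we take $\sigma=1$. Let $P_j=P_{U_j}$ for $j\in J$ and $P_j=I$ otherwise, and define the symmetric operator
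$$
\calP(X)=X\times_1P_1\times_2P_2\times_3P_3+\sum_{j\in J}\calM_j^{-1}\big((I-P_j)X_{(j)}P_{H_j}\big).
$$
Operator norms of maps on tensors refer to the Frobenius norm. The next three lemmas are proved in the Appendix.

\begin{lemma}\label{lem:pilot}
If $\delta_t\le c$, then with probability at least $1-Ce^{-t}$, we have $\|P_{Q_j}-P_{U_j}\|+\|P_{L_j}-P_{H_j}\|\lesssim\delta_t$ for all $j\in J$.
\end{lemma}

\begin{lemma}\label{lem:nystrom}
Let $\delta\le c$ and let $\xi$ be a complex tensor. Suppose that for all $j\in J$,
$$
\|P_{Q_j}-P_{U_j}\|+\|P_{L_j}-P_{H_j}\|\le\delta\qquad\text{and}\qquad\|\xi_{(j)}Q_{-j}\|\le\delta\Lambda_j .
$$
Then $\calR(A)=A$, the map $\calR$ is holomorphic near $T=A+\xi$, and its differential satisfies $\|\mathrm D\calR(T)-\calP\|\lesssim\delta$. Moreover $\calR(T)_{(1)}-M=ME_1+E_2$ with $\|E_1\|\lesssim\delta$ and $\|E_2\|\lesssim\|\xi_{(1)}Q_{-1}\|$.
\end{lemma}

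\begin{lemma}\label{lem:mart}
Let $(N_s)_{s\le1}$ be a continuous local martingale of complex matrices with $N_0=0$. Suppose that for all complex vectors $a,b$, the quadratic variation of $\Re(a^\top N_sb)$ grows at rate at most $\|F_sa\|^2\|F'_sb\|^2$. Here $F_s,F_s'$ are predictable matrices with
$$
\|F_s\|\le\phi,\qquad\|F_s\|_\F\le\Phi,\qquad\|F'_s\|\le\phi',\qquad\|F'_s\|_\F\le\Phi'
$$
for positive constants $\phi,\Phi,\phi',\Phi'$. Then with probability at least $1-e^{-t}$,
$$
\sup_{s\le1}\|N_s\|\le3\big(\Phi\phi'+\phi\Phi'+\sqrt t\,\phi\phi'\big).
$$
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:main}}

Assume $x\neq0$, and write $u=u_k$, $\mu=\lambda_k^2$, $\eps=\eps_t$ and $\Sigma=(G+\omega^2I)^{1/2}$. We condition on pilots that satisfy the conclusion of Lemma~\ref{lem:pilot}. They are independent of $T$. We identify tensors with their mode-1 unfoldings where convenient.

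\paragraph{Step 1: the Brownian path.}
Realize $T$ as $A+\xi_1$, where the real and imaginary parts of the entries of $(\xi_s)_{s\le1}$ are independent Brownian motions with variance rate $1/(1-\eta)\le2$. All brackets between entries of $\xi$ vanish. It\^o's formula for a holomorphic $f$ therefore reads
$$
df(A+\xi_s)=\mathrm Df(A+\xi_s)[d\xi_s].
$$
For predictable $X$, the real part of $\langle X,d\xi\rangle$ has quadratic variation rate at most $2\|X\|_\F^2$.

Let $\tau$ be the first time at which $\|\calM_j(\xi_s)Q_{-j}\|=C_0\sqrt{d_j+p_{-j}+t}$ for some $j\in\{1,2,3\}$, with $\tau=1$ if there is none. For large $C_0$, Lemma~\ref{lem:mart} gives $\PP(\tau<1)\le3e^{-t}$.

From now on $\hat M$, $\hat G$ and $\mathrm D\calR$ are evaluated at $A+\xi_s$ with $s\le\tau$. At $s=0$ we have $\hat M=M$. Since $1/\omega\le\rho$, we have $\sqrt{d_1+t}/\omega\le\eps$. Lemma~\ref{lem:nystrom} then yields
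\begin{equation}\label{eq:path}
\|\mathrm D\calR-\calP\|\lesssim\delta_t,\qquad
\|\Sigma^{-1}(\hat M-M)\|\lesssim\kappa:=\eps+\delta_t+\sqrt{p_2p_3}/\omega .
\end{equation}
In particular $\|\mathrm D\calR\|\lesssim1$ and $\|\Sigma^{-1}\hat M\|\lesssim1$.

\paragraph{Step 2: the resolvent at a fixed point.}
Fix $z=\mu\pm g/2+\ii y$ with $y\in\RR$. Put $h=g+|y|$, $\omega_z^2=\omega^2+|y|$, $\Sigma_z=(G+\omega_z^2I)^{1/2}$, and
$$
\Gamma_s=\omega_z\Sigma_z^{-1}(\hat G-z)\Sigma_z^{-1},\qquad W_s=\Gamma_s^{-1},\qquad w=9\omega_z/h .
$$
We claim that for each fixed matrix $B\neq0$, with probability at least $1-3e^{-t}g/h$, the inverse $W_s$ exists for all $s\le\tau$ and satisfies
\begin{equation}\label{eq:res}
\|W_s-W_0\|\lesssim\eps w,\qquad\|(W_s-W_0)B\|_\F\lesssim\eps\|W_0B\|_\F .
\end{equation}

We first bound the normal matrix $W_0$. Since $|z|\le3\omega_z^2/2$, the moduli of its eigenvalues are
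$$
\frac{\lambda_j^2+\omega_z^2}{\omega_z|\lambda_j^2-z|}\le\frac1{\omega_z}+\frac{5\omega_z}{2|\lambda_j^2-z|}.
$$
As $|\lambda_j^2-z|\ge h/3$ and $h\le\omega_z^2$, we get $\|W_0\|\le w$. Let $a_j=|\lambda_j^2-\Re z|$, so that $a_k=g/2$ and $a_j\ge|\lambda_j^2-\mu|/2$ for $j\ne k$. Summing the inequality
$$
\frac{\omega^2+|y|}{a_j^2+y^2}\le\frac{\omega^2}{a_j^2}+\frac1{2a_j}\le\frac{2\omega^2}{a_j^2}+\frac1{\omega^2}
$$
over $j$ gives $\|W_0\|_\F\lesssim\eps$. Finally $\omega_z^2\le\omega^2h/g$, so $w\le9\rho\sqrt{g/h}$. With $t_z=t+\log(h/g)$, we conclude that
\begin{equation}\label{eq:small}
\|W_0\|_\F+\sqrt{t_z}\,w\lesssim\eps .
\end{equation}

For predictable $X$ we have
$$
\langle X,d\Gamma\rangle=\big\langle\omega_z\Sigma_z^{-1}(X+X^\top)\Sigma_z^{-1}\hat M,\ d\hat M\big\rangle .
$$
By Step 1, its real part has quadratic variation rate at most $C\|X\|_\F^2$. Stop at $\tau$, or earlier if
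$$
\|W_s\|=2w,\qquad\|W_s\|_\F=2\|W_0\|_\F\qquad\text{or}\qquad\|W_sB\|_\F=2\|W_0B\|_\F .
$$
Up to that time $W_s$ exists and $dW=-W\,d\Gamma\,W$. We apply Lemma~\ref{lem:mart}, with $t_z$ in place of $t$, to three stopped martingales.

For $W_s-W_0$, take $F=CW^\top$ and $F'=W$. With \eqref{eq:small}, this gives the first bound in \eqref{eq:res}.

Next view $(W_s-W_0)B$ as a column vector, and note that $\langle a,dW\,B\rangle=-\langle W^\top a(WB)^\top,d\Gamma\rangle$. The map $a\mapsto W^\top a(WB)^\top$ has operator norm at most $\|W\|\|WB\|_\F$ and Hilbert--Schmidt norm $\|W\|_\F\|WB\|_\F$. Taking $F$ to be $C$ times this map and $F'=1$ gives the second bound in \eqref{eq:res}.

The same argument with $B=I$ gives $\|W_s-W_0\|_\F\lesssim\eps\|W_0\|_\F$. For small $c$, these three bounds rule out stopping before $\tau$. This proves the claim.

\paragraph{Step 3: the algorithm selects the right eigenvalue.}
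On the event of Step 2 we have $\|(\hat G-z)^{-1}\|\le\|W_s\|/\omega_z\le18/h$. So $\hat G$ has no eigenvalue at distance less than $h/18$ from $z$. Apply this at all points $z$ with $h=g(21/20)^l$, $l=0,1,\dots$. The failure probabilities sum to at most $Ce^{-t}$, and the discs cover both lines $\Re z=\mu\pm g/2$.

Outside the failure event, no eigenvalue crosses these lines during $[0,\tau]$. By continuity, exactly $k-1$ eigenvalues stay to the right of the strip between the lines, and exactly one stays inside it.

\paragraph{Step 4: the eigenvector and the reduced resolvent.}
Let $\gamma$ be the circle $|z-\mu|=g/2$, let $\avg$ denote the average over $z\in\gamma$, and put $z_0=\mu+g/2$. Write
$$
R(z)=(G-z)^{-1},\quad\hat R(z)=(\hat G-z)^{-1},\quad E=\hat R(z_0)-R(z_0),\quad K_z=(G-z_0)R(z).
$$
On $\gamma$ we have $\|K_z\|\le3$ and $\|\Sigma R(z)x\|\le3\bar v$, where $\bar v=v(x)+\rho|\langle u,x\rangle|$.

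Apply Step 2 at $z_0$, choosing $B$ with $BB^*=\avg\,(\Sigma^{-1}K_zx)(\Sigma^{-1}K_zx)^*$. Here $W_s-W_0=\Sigma E\Sigma/\omega$ and $R(z_0)K_z=R(z)$. So with probability at least $1-3e^{-t}$, for all $s\le\tau$,
\begin{equation}\label{eq:E}
\|\Sigma E\Sigma\|\le C_1\eps\omega^2/g,\qquad\avg\|\Sigma EK_zx\|\le C_1\eps\bar v .
\end{equation}
Let $\tau'$ be the infimum of the times $s\le\tau$ at which \eqref{eq:E} fails, with $\tau'=\tau$ if there is none. By continuity, \eqref{eq:E} always holds on $[0,\tau']$. The rest of this step concerns such times and is deterministic.

We have $\hat G-z=(\hat G-z_0)(K_z^{-1}-(z-z_0)E)$, and $\|(z-z_0)\Sigma E\Sigma^{-1}\|\le C_1\eps$ on $\gamma$. Hence $\hat R(z)$ exists on $\gamma$, and
$$
\Sigma\big(\hat R(z)-R(z)\big)=\big(K_z^{-1}-(z-z_0)\Sigma E\Sigma^{-1}\big)^{-1}\,\Sigma EK_z ,
$$
where the first factor has norm at most $6$. It follows that
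\begin{equation}\label{eq:circle}
\sup_\gamma\|\Sigma(\hat R-R)\|\lesssim\eps\omega/g,\qquad\avg\|\Sigma(\hat R-R)x\|\lesssim\eps\bar v .
\end{equation}

The Riesz projector $\hat P=-\frac1{2\pi\ii}\oint_\gamma\hat R(z)\,dz$ is symmetric and satisfies $\|\Sigma(\hat P-uu^\top)\|\lesssim\eps\omega$. Thus $\|\hat P-uu^\top\|\lesssim\eps$, and $\hat P$ has rank one. So $\gamma$ encloses a single simple eigenvalue $\hat\mu$, with eigenvector
$$
\hat u=\hat Pu/(u^\top\hat Pu)^{1/2},\qquad\hat u^\top\hat u=1 .
$$
The principal square root is used, so $\hat u$ is locally holomorphic in the data. From
$$
(\hat\mu-\mu)\hat P=-\frac1{2\pi\ii}\oint_\gamma(z-\mu)\big(\hat R(z)-R(z)\big)dz
$$
and $\|\hat P\|\ge1$ we get $|\hat\mu-\mu|\lesssim\eps g$. The reduced resolvents at $\hat\mu$ and $\mu$ are
$$
\hat S=\frac1{2\pi\ii}\oint_\gamma\frac{\hat R(z)}{z-\hat\mu}\,dz\qquad\text{and}\qquad S=\frac1{2\pi\ii}\oint_\gamma\frac{R(z)}{z-\mu}\,dz .
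$$
On $\gamma$ we have $|(z-\hat\mu)^{-1}-(z-\mu)^{-1}|\lesssim\eps/g$. Together with \eqref{eq:circle} and $\|\Sigma u\|\le\sqrt2\omega$, these formulas give
\begin{equation}\label{eq:uS}
\|\Sigma(\hat u-u)\|\lesssim\eps\omega,\qquad\|\Sigma(\hat S-S)x\|\lesssim\eps\bar v .
\end{equation}

\paragraph{Step 5: the linear form.}
Differentiating $\hat G\hat u=\hat\mu\hat u$ and $\hat u^\top\hat u=1$ gives $d\hat u=-\hat S\,d\hat G\,\hat u$. Define the trilinear map $\psi(a,b,X)=-(ab^\top+ba^\top)X$. Then
$$
d\langle\hat u,x\rangle=\langle\hat\Psi,d\hat M\rangle=\langle\mathrm D\calR^\top\hat\Psi,d\xi\rangle,\qquad
\hat\Psi=\psi(\hat Sx,\hat u,\hat M),
$$
while $\Psi_x=\psi(Sx,u,M)$. We have $\|\Sigma Sx\|=v(x)$ and
$$
\|\psi(a,b,X)\|_\F\le2\|\Sigma a\|\,\|\Sigma b\|\,\|\Sigma^{-1}X\|/\omega .
$$
Replace the three arguments of $\hat\Psi$ by their unperturbed values, one at a time from left to right. By \eqref{eq:path} and \eqref{eq:uS}, this gives $\|\hat\Psi-\Psi_x\|_\F\lesssim\eps\bar v+\kappa v(x)$.

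Since $\Psi_x=\Psi_xP_{H_1}$, we have $\calP\Psi_x=\Psi_x$. Also $\|\Psi_x\|_\F\le v(x)$. Therefore, on $[0,\tau']$,
$$
\|\mathrm D\calR^\top\hat\Psi-\Psi_x\|_\F
\le\|\mathrm D\calR\|\,\|\hat\Psi-\Psi_x\|_\F+\|\mathrm D\calR-\calP\|\,\|\Psi_x\|_\F
\lesssim\eps\bar v+\kappa v(x).
$$
Apply Lemma~\ref{lem:mart} to the scalar martingale $\langle\hat u-u,x\rangle-\langle\Psi_x,\xi_s\rangle$, stopped at $\tau'$. With probability at least $1-e^{-t}$, its modulus stays below $C\sqrt t(\eps\bar v+\kappa v(x))$.

Outside an event of probability $Ce^{-t}$, we have $\tau'=1$ and the conclusion of Step 3 holds. Then $\hat u$ at time $1$ is the vector chosen by the algorithm, and by \eqref{eq:uS} its sign agrees with our convention. Taking real parts proves \eqref{eq:expansion}. The Gaussian tail bound for the linear term and $\kappa\le2$ give \eqref{eq:main}. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}

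After a rotation of mode 1, we may assume $x=(e_1+e_2)/\sqrt2$. Let $\beta=(\lambda^2-2g)^{1/2}\ge\lambda/\sqrt2$ and $A_0=\lambda e_1^{\otimes3}+\beta e_2^{\otimes3}$. We use Le Cam's method. Suppose the target is constant under each of two priors, and the two laws of the data are within total variation $1/3$. Then any estimator errs by half the difference of the two values with probability at least $1/3$ under one of the priors.

\paragraph{The term $\lambda/g$.}
Let $A_\pm=A_0\pm\theta\,e_2\otimes e_1\otimes e_1$ with $\theta=1/4$. The total variation distance is at most $1/4$. The nonzero block of $G$ is
$$
\begin{pmatrix}\lambda^2&\pm\lambda\theta\\ \pm\lambda\theta&\beta^2+\theta^2\end{pmatrix}.
$$
Its eigengap is at least $2g-\theta^2\ge g$. Also $\lambda\le\lambda_1\le2\lambda$ and $\lambda_2=\lambda\beta/\lambda_1\ge\Lambda$. In modes 2 and 3 the singular values are $(\lambda^2+\theta^2)^{1/2}$ and $\beta$. So $A_\pm\in\calA$.

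The leading vector is $e_1\cos\varphi\pm e_2\sin\varphi$, where $0<\varphi<\pi/4$ and $\tan2\varphi\ge\lambda\theta/g$. The two values of the target differ by $\sqrt2\sin\varphi\gtrsim\lambda/g$.

\paragraph{Priors for the term $n/g$.}
Let $m=\lfloor(n-2)/2\rfloor\ge n/5$ and $\theta^2=m/8\le g/16$. Fix two disjoint subsets of $\{3,\dots,n\}$ of size $m$. Let $b$ and $h$ be unit vectors supported on them, with independent uniform entries $\pm m^{-1/2}$. Let $y$ be an independent unit vector of the same kind supported on $\{3,\dots,d\}$. The prior $\pi_\pm$ is the law of
$$
A_0+a\otimes b\otimes h,\qquad a=\theta(e_1\pm e_2)+\nu y .
$$
We use three cases.
\begin{enumerate}
\item[(a)] For (i) with $\Lambda\le\sqrt d/5$, take $n=d$ and $\nu=0$.
\item[(b)] For the rest of (i), take $n=r$ and $\nu=0$, and add $\Lambda\sum_{i=3}^re_i^{\otimes3}$ to $A_0$.
\item[(c)] For (iii), take $n=d$ and $\nu=2\Lambda$.
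\end{enumerate}

In every mode the supports make the cross terms vanish, so the Gram matrix is that of $A_0$ plus a rank one matrix. In modes 2 and 3 the added matrices are $\|a\|^2bb^\top$ and $\|a\|^2hh^\top$. In cases (a) and (c) we have $\|a\|\ge\Lambda$. In case (b), $b$ and $h$ lie in the range of the Gram matrix of $A_0$. Thus these two modes meet the constraints of $\calA$.

In mode 1 the added matrix is $aa^\top$. Apart from the eigenvalue $\Lambda^2$ in case (b), the nonzero eigenvalues of $G$ are the roots $z_1>z_2>\cdots$ of
$$
\frac{\theta^2}{z-\lambda^2}+\frac{\theta^2}{z-\beta^2}+\frac{\nu^2}{z}=1 .
$$
For $z>\lambda^2$ the last two terms sum to at most $1/2$, so $\theta^2\le z_1-\lambda^2\le2\theta^2$. At $z=\lambda^2-g$ the left side is less than $1$, so $\beta^2<z_2<\lambda^2-g$. In case (c), the determinant gives $z_3=\lambda^2\beta^2\nu^2/(z_1z_2)\ge\Lambda^2$. Hence both priors are supported on $\calA$, and the ranks are the same throughout their supports.

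The leading vector is proportional to
$$
e_1\pm\frac{z_1-\lambda^2}{z_1-\beta^2}\,e_2+\frac{\nu(z_1-\lambda^2)}{\theta z_1}\,y .
$$
The second coefficient lies in $[\theta^2/(3g),1]$ and the third in $[0,1]$. So the target is constant under each prior, and the two values differ by at least $\theta^2/(4g)\gtrsim n/g$.

\paragraph{The likelihood ratio.}
Consider the likelihood ratio of the data under $\pi_\pm$ to the data under $A_0$. Let $\Upsilon_D$ be the squared $L^2$ norm of its projection onto polynomials of degree at most $D\le\infty$. By \citet[Theorem 2.6]{KWB},
$$
\Upsilon_D=\sum_{l\le D}\frac1{l!}\,\EE\big(\langle a,a'\rangle\langle b,b'\rangle\langle h,h'\rangle\big)^l,
$$
where primes denote independent copies. The odd terms vanish. For even $l$ we have $\EE\langle b,b'\rangle^l\le(l-1)!!\,m^{-l/2}$, and likewise for $h$ and for $y$ (with $d-2$ in place of $m$). Using $((l-1)!!)^2\le l!$ and Minkowski's inequality,
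$$
\Upsilon_D\le\sum_{l\le D,\ l\text{ even}}\Big(\frac14+\frac{\nu^2}{m}\sqrt{\frac l{d-2}}\Big)^l .
$$

In cases (a) and (b), $\Upsilon_\infty\le16/15$. Each mixture is then within total variation $1/(2\sqrt{15})$ of the law under $A_0$, so the two mixtures are within $1/3$ of each other. Taking the larger of the separations $\lambda/g$ and $n/g$ proves (i).

In case (c), $\Upsilon_D\le9/8$ if $c$ is small. Cauchy--Schwarz gives $|\EE_{\pi_\pm}f-\EE_{A_0}f|\le(\operatorname{Var}_{A_0}f/8)^{1/2}$, which proves (iii).

For (ii), the law of $Y_{(1)}Y_{(1)}^\top$ depends on $A$ only through $G$. In case (a), $G$ is constant under each prior. It is also the Gram matrix of $\sum_{l=1}^2\sqrt{z_l}\,u_l\otimes e_l\otimes e_l$, which lies in $\calA$ for every $\Lambda\le\lambda/4$. So the bound of case (a) applies to these two tensors. \qed

\appendix

\section{The Search Pilot and Proof of Lemma~\ref{lem:pilot}}\label{app:pilot}

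We use two standard bounds \citep[Theorems 4.4.5 and 4.6.1]{Ver}. For an $m\times n$ standard Gaussian matrix $X$, with probability at least $1-4e^{-t}$,
\begin{equation}\label{eq:gauss}
\|X\|\lesssim\sqrt{m+n+t},\qquad\|XX^\top-nI\|\lesssim\sqrt{n(m+t)}+m+t .
\end{equation}

\paragraph{The spectral pilot.}
This is a version of the one-sided bound of \citet{CZ}. Fix $j\in J$, and put
$$
G_j=A_{(j)}A_{(j)}^\top,\qquad\Theta=(G_j+\Lambda_j^2I)^{1/2},\qquad
E=Y^{(1)}_{(j)}(Y^{(1)}_{(j)})^\top-\frac{2d_{-j}}\eta I-G_j .
$$
Apply \eqref{eq:gauss} to $Z^{(1)}_{(j)}H_j$ and to $Z^{(1)}_{(j)}$. This gives $\zeta:=\|\Theta^{-1}E\Theta^{-1}\|\lesssim\delta_t$, so we may assume $\zeta\le1/4$.

Let $\hat D$ be the diagonal matrix of the top $r_j$ eigenvalues of $G_j+E$. Since $G_j+E\succeq(1-\zeta)\Theta^2-\Lambda_j^2I$, we have $\hat D\succeq\Lambda_j^2I/2$ and $Q_j^\top\Theta^2Q_j\preceq4\hat D$. Thus $\|\Theta Q_j\hat D^{-1}\|\le3/\Lambda_j$. The eigenvector equation gives
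$$
(I-P_{U_j})Q_j=(I-P_{U_j})\Theta\,(\Theta^{-1}E\Theta^{-1})\,\Theta Q_j\hat D^{-1}.
$$
As $\|(I-P_{U_j})\Theta\|\le\Lambda_j$, we obtain $\|P_{Q_j}-P_{U_j}\|\le3\zeta$.

\paragraph{The search pilot.}
Let $\ell=\lceil\log_2r\rceil+1$. Split $Y^{(1)}$, as in the first step of the algorithm, into $\ell$ independent copies with noise variance $2\ell/\eta$. Start from the subspaces $E_j=\{0\}$ and run one round for each $q=2^{\ell-1},\dots,2,1$, with a fresh copy $A+Z^*$ each time. In round $q$, define the norm
$$
\|X\|_{(q)}=\max_j\ \sup\big\|P_VX_{(j)}(P_{E_l+F_l}\otimes P_{E_h+F_h})\big\|_\F .
$$
Here $l<h$ are the two modes other than $j$, and the supremum is over subspaces $V,F_l,F_h$ of dimension at most $q$. Let $B$ minimize $\|A+Z^*-B\|_{(q)}$ among tensors of Tucker ranks at most $(r_1,r_2,r_3)$. Replace each $E_j$ by an $r_j$-dimensional space $E_j'$ containing the columns of $B_{(j)}$. After the last round, $Q_j$ is an orthonormal basis of $E_j$.

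We first bound the noise. Given the $E_j$, the norm $\|Z^*\|_{(q)}$ is a supremum of $\langle Z^*,X\rangle$ over unit tensors $X$. Each $X$ is determined by a core of unit Frobenius norm and three frames of operator norm at most one, and is $C$-Lipschitz in them for these norms. The number of parameters is at most $3qd+q(r+q)^2\lesssim q(d+r^2)$. So the metric entropy at scale $\epsilon\le1$ is at most $Cq(d+r^2)\log(C/\epsilon)$. Dudley's bound and Gaussian concentration give
$$
\|Z^*\|_{(q)}^2\lesssim\frac{\ell}{\eta}\,q(d+r^2+t)\lesssim q\,\delta_t^2\uL^2
$$
with probability at least $1-e^{-t-d}$. This holds in all rounds with probability at least $1-e^{-t}$.

We claim that at the start of round $q$ there are subspaces $F_j$ of dimension at most $q$ with $\|(I-P_{E_j+F_j})U_j\|\le1/4$. In the first round $q\ge r$, and we take the column space of $U_j$.

Suppose the claim holds in round $q$, and put $P=P_{E_l+F_l}\otimes P_{E_h+F_h}$. Then $\|(I-P)H_j\|\le1/2$, so all $r_j$ singular values of $D_jH_j^\top P$ are at least $\Lambda_j/2$. For any $V\perp E_j'$ of dimension at most $q$,
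$$
\frac{\Lambda_j}2\|P_VU_j\|_\F\le\|P_VA_{(j)}P\|_\F=\|P_V(A-B)_{(j)}P\|_\F\le\|A-B\|_{(q)}\le2\|Z^*\|_{(q)} .
$$
Hence the $q$ largest squared singular values of $(I-P_{E_j'})U_j$ sum to at most $Cq\delta_t^2$.

If $q\ge2$, all singular values after the first $q/2$ are therefore at most $C\delta_t\le1/4$. The span of the first $q/2$ left singular vectors then serves as $F_j$ in the next round. If $q=1$, we obtain $\|P_{Q_j}-P_{U_j}\|\lesssim\delta_t$.

\paragraph{The matrices $L_j$.}
Condition on the $Q_j$. The matrix $a=Q_j^\top U_j$ satisfies $\|a^{-1}\|\le2$, and $L_j$ spans the columns of
$$
P_{Q_{-j}}(Y^{(2)}_{(j)})^\top Q_j(D_ja^\top)^{-1}
=P_{Q_{-j}}H_j+Q_{-j}\big(Q_j^\top Z^{(2)}_{(j)}Q_{-j}\big)^\top(D_ja^\top)^{-1}.
$$
The first term is within $C\delta_t$ of $H_j$. The second has norm at most $C\delta_t$, by \eqref{eq:gauss} for an $r_j\times p_{-j}$ matrix. Therefore $\|P_{L_j}-P_{H_j}\|\lesssim\delta_t$. \qed

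\section{Proof of Lemma~\ref{lem:nystrom}}

Multiplying $Q_j$ or $L_j$ on the right by an orthogonal matrix does not change $\Pi_j$. So we may assume $\|Q_j-U_j\|+\|L_j-H_j\|\le2\delta$. Fix $j\in J$ and drop the index where no confusion arises. Put
$$
a=Q^\top U,\qquad b=H^\top L,\qquad K=Q^\top T_{(j)}L=aDb+Q^\top\xi_{(j)}L .
$$
Both $a$ and $b$ are within $2\delta$ of $I$. The columns of $L$ lie in the column space of $Q_{-j}$, so $\|\xi_{(j)}L\|\le\|\xi_{(j)}Q_{-j}\|\le\delta\Lambda_j$. Hence $K$ is invertible, $\|K^{-1}\|\lesssim1/\Lambda_j$, and $\calR$ is holomorphic near $T$. Direct multiplication verifies that
\begin{align}
\Pi_j&=Ua^{-1}Q^\top+(I-Ua^{-1}Q^\top)\,\xi_{(j)}LK^{-1}Q^\top,\label{eq:id1}\\
K^{-1}Q^\top T_{(j)}&=b^{-1}H^\top+K^{-1}Q^\top\xi_{(j)}(I-Lb^{-1}H^\top).\label{eq:id2}
\end{align}
By \eqref{eq:id1}, $\|\Pi_j-P_j\|\lesssim\delta$. When $\xi=0$ it also gives $\Pi_jU_j=U_j$, so $\calR(A)=A$.

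Since $\Pi_{-j}^\top=P_{Q_{-j}}\Pi_{-j}^\top$, we have $\|\xi_{(j)}\Pi_{-j}^\top\|\lesssim\|\xi_{(j)}Q_{-j}\|$ in every mode. With $H^\top P_{-j}=H^\top$, identity \eqref{eq:id2} shows that
$$
N_j:=LK^{-1}Q^\top T_{(j)}\Pi_{-j}^\top\qquad\text{satisfies}\qquad\|N_j-P_{H_j}\|\lesssim\delta .
$$
The derivative of $\Pi_j$ in the direction $X$ is $(I-\Pi_j)X_{(j)}LK^{-1}Q^\top$. Consequently
$$
\mathrm D\calR(T)[X]=X\times_1\Pi_1\times_2\Pi_2\times_3\Pi_3+\sum_{j\in J}\calM_j^{-1}\big((I-\Pi_j)X_{(j)}N_j\big).
$$
Comparing with $\calP$ term by term gives $\|\mathrm D\calR(T)-\calP\|\lesssim\delta$.

Finally,
$$
\calR(T)_{(1)}-M=M(\Pi_{-1}-P_{-1})^\top+\big[(\Pi_1-I)M+\Pi_1\xi_{(1)}\big]\Pi_{-1}^\top .
$$
It remains to bound $(\Pi_1-I)M$, which vanishes if $1\notin J$. If $1\in J$, use $M=MLb^{-1}H^\top$ and $(I-\Pi_1)T_{(1)}L=0$. They give $(\Pi_1-I)M=(I-\Pi_1)\xi_{(1)}Lb^{-1}H^\top$, whose norm is at most $C\|\xi_{(1)}Q_{-1}\|$. \qed

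\section{Proof of Lemma~\ref{lem:mart}}

We use the variational method of \citet{CG} and \citet{Zhi}. Put $\alpha=\Phi^2/\phi^2$ and $\alpha'=\Phi'^2/\phi'^2$. Under a measure $\pi$, let $a$ and $b$ be independent circular complex Gaussian vectors with covariances $I/\alpha$ and $I/\alpha'$. Write $[\,\cdot\,]_s$ for quadratic variation. For fixed $\theta>0$, the process
$$
\int\exp\Big(\theta\Re(a^\top N_sb)-\frac{\theta^2}2\big[\Re(a^\top Nb)\big]_s\Big)\,d\pi(a,b)
$$
is a nonnegative supermartingale starting at $1$. By Ville's inequality, it stays below $e^t$ with probability at least $1-e^{-t}$.

Let $\pi'$ be the translate of $\pi$ by unit vectors $(a_0,b_0)$. Its Kullback--Leibler divergence from $\pi$ is $\alpha+\alpha'$. Under $\pi'$, the mean of $a^\top N_sb$ is $a_0^\top N_sb_0$, and
$$
\int\|F_sa\|^2\|F_s'b\|^2\,d\pi'\le\Big(\phi^2+\frac{\Phi^2}\alpha\Big)\Big(\phi'^2+\frac{\Phi'^2}{\alpha'}\Big)=4\phi^2\phi'^2 .
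$$
Now apply the inequality $\int f\,d\pi'\le\mathrm{KL}(\pi'\|\pi)+\log\int e^f\,d\pi$ on the event above. Taking the supremum over $a_0,b_0$ gives, for all $s\le1$,
$$
\theta\|N_s\|\le2\theta^2\phi^2\phi'^2+\alpha+\alpha'+t .
$$
The choice $\theta=\sqrt{(\alpha+\alpha'+t)/2}\,/(\phi\phi')$ yields $\|N_s\|\le2\sqrt2\,\phi\phi'\sqrt{\alpha+\alpha'+t}$, which implies the lemma. \qed

\end{document}
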